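# A critical threshold for the duration of bursts in linear stochastic dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiplicative processes repelled from the origin produce intermittent bursts with power law heights. Sornette proposed that the duration of these bursts follows an $n^{-3/2}$ law with an exponential cutoff, whatever the threshold $h$ that defines a burst. We determine the exact tail of the duration at every threshold and find a phase transition. Let $\rho$ be the minimum of the moments of the multiplier. There is a unique critical threshold $h_c$ such that a burst outlasts $n$ steps with probability asymptotic to $Cn^{-3/2}\rho^n$ above $h_c$, to $Cn^{-1/2}\rho^n$ at $h_c$, and to $C\lambda(h)^n$ with $\lambda(h)>\rho$ below $h_c$. The proof covers a class of nonlinear maps and does not require the noise to have a density. Under a density condition, the transition is of second order. We also solve one model in closed form.

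## 1 Introduction

Think of a game population that is restocked every year, with size
$$X_n=a_nX_{n-1}+b_n .\tag{1}$$
The growth factors and inputs $(a_n,b_n)$ are independent, identically distributed pairs of positive numbers. A manager who calls a year good when $X_n>h$ will ask how long a run of good years can last. The duration of such a burst is
$$\tau_h=\min\{n\ge0:X_n\le h\}.$$

The heights of the bursts are well understood. If $Ea^\mu=1$ for some $\mu>0$, then under mild conditions the stationary law has a tail proportional to $x^{-\mu}$ [2,3]. For the durations, Sornette [1] replaced $\ln X_n$ by a random walk with drift $v=E\ln a$. He obtained the law $n^{-3/2}e^{-v^2n/2}$ for small drift, independently of $h$, and proposed it for nonlinear versions of (1) as well. When $b=0$, a law of this type is a theorem [4,5], with cutoff $\rho^n$, where
$$\rho=\min_{0\le\theta\le\mu}Ea^\theta<1 .$$

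The input $b$ changes the answer. It helps a burst only while the burst stays close to the threshold, so it acts as an attraction towards the threshold. This attraction competes with the entropy of long excursions. We prove that there is a critical threshold $0<h_c<\infty$ such that, as $n\to\infty$,
$$P(\tau_h>n)\sim\begin{cases}C\,n^{-3/2}\rho^n,&h>h_c,\\ C\,n^{-1/2}\rho^n,&h=h_c,\\ C\,\lambda(h)^n\quad\text{with }\lambda(h)>\rho,&h<h_c.\end{cases}\tag{2}$$

Related questions have been studied in several contexts. For constant $a$, persistence exponents and purely exponential asymptotics are obtained in [6,7,8]. For random $a$, the works [9,10] treat passage above a level that tends to infinity.

Two results are closer to ours. For the diffusion $dX=dt+X\,dB$, Polunchenko, Martínez and San Martín [11] solved the spectral problem and found that the decay rate becomes constant above an explicit level. For branching processes with immigration in a random environment, Li, Vatutin and Zhang [12] showed that the time to extinction has either a purely exponential tail or a power correction. In the boundary case they obtained only $o(\rho^n)$. Shklyaev [13] studies survival for more general integer-valued recursions absorbed at zero.

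These results rest on an explicit differential equation or on a discrete state space, and neither is available for (1). To our knowledge, (2) is new for (1) in all three regimes. The pattern of exponents is familiar from wetting transitions [14,15]. Our task is to show that it holds for a chain whose transition probabilities may be singular.

Section 2 gives applications. Section 3 states and proves the results for a class of maps containing (1). Section 4 locates $h_c$ in examples, and Section 5 concludes.

## 2 Domains of application

### 2.1 Populations with restocking

The example of [1] has $a$ uniform on $[0.48,1.48]$ and $b$ uniform on $[0,1]$, which we take to be independent. Here
$$Ea^\theta=\frac{1.48^{\theta+1}-0.48^{\theta+1}}{\theta+1},$$
whose minimum is $\rho\approx0.977$. Above $h_c$ the cutoff time is therefore $1/|\ln\rho|\approx42$ steps. The value $440$ given in [1] corresponds to a walk with unit variance. Below $h_c$ the cutoff time grows as the threshold is lowered, and the tail has no power prefactor. Both theorems of Section 3.1 apply.

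### 2.2 Volatility clusters

The squared returns of an ARCH(1) process obey (1) with $a=\alpha N^2$ and $b=\omega N^2$, where $N$ is standard Gaussian. If $E\ln(\alpha N^2)<0$, both theorems apply, with
$$\rho=\min_{\theta>0}\,(2\alpha)^\theta\,\Gamma(\theta+\tfrac12)/\sqrt\pi .$$
The length of a run of large returns thus has three possible tails, according to what counts as large.

## 3 Statistical properties of the bursts

### 3.1 Generalization and results

Let $X_n=g_n(X_{n-1})$, where the $g_n$ are independent copies of a random map $g$ of $[0,\infty)$ into itself. We assume the following.

**(H1)** The map $g$ is continuous and strictly increasing. The ratio $g(x)/x$ is nonincreasing, tends to $\infty$ as $x\to0$, and tends to a random limit $a>0$ as $x\to\infty$. For a fixed $\delta\in(0,1]$ and a random $B$, we have $g(x)\le ax+Bx^{1-\delta}$ for $x\ge1$.

**(H2)** For some $\mu>0$, $Ea^\mu=1$ and $EB^\mu<\infty$. The law of $\ln a$ is not concentrated on any set $c+d\mathbb Z$.

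Condition (H1) is a monotone form of the repulsion from the origin considered in [1]. Model (1) satisfies it with $B=b$ and $\delta=1$. The strictly convex function $\theta\mapsto Ea^\theta$ attains its minimum $\rho$ at a unique point $s\in(0,\mu)$. Also $P(a>1)>0$.

**Theorem 1.** *Assume (H1) and (H2). There exist $h_c\in(0,\infty)$ and a continuous nonincreasing function $\lambda$, with $\rho<\lambda(h)\le1$ for $h<h_c$ and $\lambda(h)=\rho$ for $h\ge h_c$, such that the following holds. Let $h>0$, and let $X_0$ be independent of the maps, with $P(X_0>h)>0$ and $P(X_0>z)=O(z^{-p})$ for some $p>s$. Then (2) holds with a constant $C\in(0,\infty)$ depending on $h$ and on the law of $X_0$. For $h<h_c$ the relative error is exponentially small.*

A burst observed in a long record starts at $g(x)$ with $x\le h$, conditioned on $g(x)>h$. This initial law has tail $O(z^{-\mu})$, so it is covered. When $\lambda(h)<1$, subtraction gives the distribution itself:
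$$P(\tau_h=n)\sim(\lambda(h)^{-1}-1)\,P(\tau_h>n).$$

**Theorem 2.** *Suppose also that, on a neighbourhood of $h_c$, the law of $g(x)$ has a density which is bounded above uniformly in $x\ge h_c/2$, and bounded away from zero uniformly for $x$ in some interval $I\subset(h_c,\infty)$. Then, for $h<h_c$ close to $h_c$,*
$$c\,(h_c-h)^2\le\lambda(h)-\rho\le C\,(h_c-h)^2 .$$

Throughout, $c$ and $C$ denote positive constants and $w_n=(n+1)^{-3/2}$. Let $\mathcal A$ be the set of sequences $x_n$ for which $n^{3/2}x_n$ has a finite limit. We have $w*w\le Cw$, and $\mathcal A$ is closed under convolution. Write $\tilde x(\zeta)=\sum_n\zeta^nx_n$. We use two published results on sequences.

**(F1)** [18, Theorem 1] Let $x_n\ge0$ and $x_n\sim cn^{-3/2}$. If $\Psi$ is analytic near $\{\tilde x(\zeta):|\zeta|\le1\}$, the Taylor coefficients of $\Psi\circ\tilde x$ equal $(\Psi'(\tilde x(1))+o(1))\,x_n$.

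**(F2)** [19, Theorem B] If $f$ is a probability distribution on the positive integers with $f_n\sim cn^{-3/2}$, its renewal sequence satisfies $u_n\sim(2\pi c)^{-1}n^{-1/2}$.

### 3.2 Relation with a renewal process

We use the duality for monotone recursions [16,17]. Put $\hat g(z)=g^{-1}(z)$ for $z\ge g(0)$, and $\hat g(z)=0$ otherwise. For $x>0$, the inequality $g(x)>z$ is equivalent to $x>\hat g(z)$. By (H1),
$$\hat g(z)\le z/a,\qquad \hat g(\beta z)\ge\beta\hat g(z)\quad(\beta\ge1).\tag{3}$$
Define a free chain, a reflected chain and a passage time by
$$Z_n=\hat g_n(Z_{n-1}),\qquad Y_n=\max(h,\hat g_n(Y_{n-1})),\qquad T_h=\min\{n\ge1:Z_n\le h\}.$$
We write $\hat P_z,\hat E_z$ when these chains start at $z$, and $P_x$ when $X_0=x$.

For $z\ge h$, the event $\{\tau_h>n,\ X_n>z\}$ says that $X_0$ exceeds the image of $z$ under the maps $\max(h,\hat g_k)$, applied in the order $k=n,\dots,1$. Reversing this order does not change the law. Hence
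$$P(\tau_h>n,\ X_n>z)=\hat E_z\varphi(Y_n),\qquad\varphi(y)=P(X_0>y).\tag{4}$$
The chain $Y$ regenerates whenever it returns to $h$, even if $X$ has no regeneration times.

Let $\gamma=\min(1,s)$. Decreasing $p$ if necessary, assume that $s<p<\min(\mu,s+\delta\gamma)$. Call a function on $[0,\infty)$ *admissible* if it is nonnegative, nonincreasing and $O(z^{-p})$ at infinity. Let $\mathcal V$ be the linear span of the admissible functions. Define
$$M\varphi(z)=\rho^{-1}E\varphi(\hat g(z)),\qquad R_h\varphi=M[\varphi(\max(h,\cdot))],\qquad K_h\varphi=M[\varphi\,1_{(h,\infty)}].$$

The point $x=\max(1,\hat g(z))$ satisfies $z\le g(x)\le(a+B)x$. Thus $\varphi(\hat g(z))\le C(a+B)^pz^{-p}$ for admissible $\varphi$, and $M$ and $R_h$ preserve admissibility. Multiplication by $1_{[0,h]}$ also preserves it, so $K_h$ preserves $\mathcal V$.

Set
$$\psi_n(z)=\rho^{-n}\hat P_z(T_h=n)=K_h^{n-1}M1_{[0,h]}(z),\qquad f_n=\psi_n(h),$$
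with $\psi_0=0$. Splitting at $T_h$ gives, for $z\ge h$,
$$R_h^n\varphi(z)=K_h^n\varphi(z)+\sum_{j=1}^n\psi_j(z)\,R_h^{n-j}\varphi(h).\tag{5}$$
Let $u_n=\rho^{-n}\hat P_h(Y_n=h)$, so that $\tilde u=1/(1-\tilde f)$. Equations (4) and (5) give
$$\rho^{-n}P(\tau_h>n)=(u*e)_n,\qquad e_n=K_h^n\varphi(h).\tag{6}$$
The regime will be decided by comparing
$$\Phi(h)=\tilde f(1)=\hat E_h[\rho^{-T_h};\,T_h<\infty]\in(0,\infty]$$
with $1$.

### 3.3 High thresholds

**Lemma 1.** *There is $L_0\ge1$ such that, for $L\ge L_0$, $z\ge L$ and admissible $\varphi$, the sequence $R_L^n\varphi(z)$ belongs to $\mathcal A$. The limit of $n^{3/2}R_L^n\varphi(z)$ is positive if $\varphi(L)>0$.*

*Proof.* Use the variable $y=\ln(z/L)\ge0$. One step of the chain reflected at $L$ is
$$\Gamma(y)=\big(\ln[\hat g(Le^y)/L]\big)_+\ \le\ \Gamma_0(y)=(y-\ln a)_+ .$$
Write $R$ for $R_L$, and $R_0$ for the same operator with $\Gamma_0$ in place of $\Gamma$. Both preserve nonincreasing functions, and $R_0G\le RG$ for such $G$. Put $\chi(y)=e^{-py}$ and $\ell(y)=(1+y)e^{-sy}$. An admissible function is now bounded by a multiple of $\chi$.

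*(a) The pure random walk.* Let $S_n=\sum_{k\le n}\ln a_k$. Weight each step by $a^s/\rho$, and call the resulting expectation $E^*$. The walk becomes centred and nonlattice, with finite variance. Time reversal gives, for $v\ge0$,
$$R_0^n1_{[0,v]}(y)=e^{sv}E^*\Big[e^{-s(v+S_n)};\ \min_{k\le n}(v+S_k)\ge0,\ v+S_n\ge y\Big].$$
Corollary 2.4 and Proposition 2.1 of [5], the latter combined with the continuity theorem for Laplace transforms, yield
$$R_0^n1_{[0,v]}(y)\le Cw_n(1+v)e^{sv}\ell(y),\qquad n^{3/2}R_0^n1_{[0,v]}(y)\to U(v)V(y).\tag{7}$$
Here $V>0$, and $e^{-sv}U(v)$ is the renewal function of the strict descending ladder heights. That function is positive, nondecreasing and asymptotically linear. Since $p>s$, summing the bound over integers $v$ gives $R_0^n\chi\le Cw_n\ell$.

*(b) The size of the perturbation.* We claim that, with $C$ independent of $L\ge1$,
$$E\big[\ell(\Gamma(y))\min(1,\Gamma_0(y)-\Gamma(y))\big]\le CL^{-\delta\gamma}\chi(y).\tag{8}$$
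Put $\epsilon=BL^{-\delta}e^{-\delta\Gamma}\le B$. From $Le^y\le g(Le^\Gamma)$ we get $e^{y-\Gamma}\le a+\epsilon$. Therefore
$$\min(1,\Gamma_0-\Gamma)\le\min(1,\epsilon/a)\le2\big(\epsilon/(a+\epsilon)\big)^\gamma .$$
Multiply by $\ell(\Gamma)$ and by $((a+\epsilon)e^{\Gamma-y})^p\ge1$. The integrand in (8) is then at most
$$2L^{-\delta\gamma}(1+\Gamma)e^{(p-s-\delta\gamma)\Gamma}(a+B)^pe^{-py}.$$
This proves (8), because $p<s+\delta\gamma$ and $p<\mu$.

*(c) A comparison inequality.* Let $G$ be admissible and $0<\eta\le1$. Put $G^\eta(y)=G((y-\eta)_+)$ and $q_n=R_0^nG^\eta$. If $q_n\le c_n\ell$ for all $n$, then
$$R^nG\le q_n+C\eta^{-1}L^{-\delta\gamma}\sum_{j=0}^{n-1}c_{n-1-j}R^j\chi.\tag{9}$$
To prove this, introduce the averages $\bar q_n(y)=\eta^{-1}\int_0^\eta q_n(y+t)\,dt$. Then $\bar q_0\ge G$ and $\bar q_n\le q_n$. Since $\Gamma_0(y)+t\ge\Gamma_0(y+t)$, we also have $R_0\bar q_n\le\bar q_{n+1}$. Monotonicity of $q_n$ gives
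$$\bar q_n(\Gamma)-\bar q_n(\Gamma_0)\le\eta^{-1}q_n(\Gamma)\min(1,\Gamma_0-\Gamma).$$
By (8), it follows that $R\bar q_n\le\bar q_{n+1}+C\eta^{-1}L^{-\delta\gamma}c_n\chi$. Iteration gives (9).

*(d) The upper bound.* Take $G=\chi$ and $\eta=1$, so that we may use $c_n=C_1w_n$. For fixed $y$, the numbers $x_n=R^n\chi(y)/\ell(y)$ satisfy
$$x_n\le C_1w_n+CL^{-\delta\gamma}\sum_{j<n}w_{n-1-j}\,x_j .$$
Choose $L_0$ so that $CL_0^{-\delta\gamma}\sum_{j<n}w_{n-1-j}w_j\le w_n/2$ for all $n$. Induction gives $x_n\le2C_1w_n$ for $L\ge L_0$. Hence, for every admissible $G$,
$$R^nG\le C_G\,w_n\,\ell .\tag{10}$$

*(e) The limit.* We keep the true dynamics during the first and last $m$ steps and use the random walk in between. Put $G_m=R^mG$.

Choose $k$ with $P(\ln a\ge1/k)>0$. Then $R_0^kG_m\ge c\,G_m^\eta$, with $c$ independent of $m$ and $\eta$. By (10),
$$R_0^nG_m^\eta\le c^{-1}R^{n+k+m}G\le Cw_{n+m}\ell .$$
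Apply (9) to $G_m$, then apply $R^m$ and use (10) again. Since $\sum_{j<n}w_{n-1-j+m}w_{j+m}\le Cm^{-1/2}w_n$, we obtain
$$R^mR_0^nG_m\ \le\ R^{n+2m}G\ \le\ R^mR_0^nG_m^\eta+C\eta^{-1}m^{-1/2}w_n.\tag{11}$$

Each level set $\{G_m>t\}$, with $0<t<G_m(0)$, is a bounded interval starting at $0$. Let $\sigma_m$ be the image of $dt$ under the map sending $t$ to the right endpoint of this interval. The measure $\sigma_m$ has mass $G_m(0)=O(w_m)$ and tail $O(e^{-pv})$, and
$$\int1_{[0,v-\eta]}\,\sigma_m(dv)\le G_m\le G_m^\eta\le\int1_{[0,v+\eta]}\,\sigma_m(dv).$$

Let $\Lambda_-$ and $\Lambda_+$ be the lower and upper limits of $n^{3/2}R^nG(y)$. They are finite by (10). Set $U=0$ on the negative axis. From (7), (11) and dominated convergence,
$$\Lambda_-\ge R^mV(y)\int U(v-\eta)\,\sigma_m(dv),$$
$$\Lambda_+\le R^mV(y)\int U(v+\eta)\,\sigma_m(dv)+C\eta^{-1}m^{-1/2}.$$
The factor $R^mV(y)$ is bounded in $m$. Indeed, $U(0)R^mV(y)=\lim_nn^{3/2}R^mR_0^n1_{\{0\}}(y)$, and (10) applies.

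For $v$ larger than some $v_\eta$, we have $U(v+\eta)\le e^{3s\eta}U(v-\eta)$. The range $v\le v_\eta$ contributes $O(w_m)$. Letting $m\to\infty$ gives $\Lambda_+\le e^{3s\eta}\Lambda_-$, and letting $\eta\to0$ proves convergence. Finally, $R^nG\ge G(0)R_0^n1_{\{0\}}$ gives positivity. ∎

**Lemma 2.** *Let $L\ge L_0$ and $\varphi\in\mathcal V$. For each $z\ge0$, the sequence $K_L^n\varphi(z)$ belongs to $\mathcal A$, and it is $O(w_n)$ uniformly in $z$. Moreover $\Phi(L)<1$, and $\rho^{-n}\hat P_L(T_L=n)\sim c(L)n^{-3/2}$ with $c(L)>0$.*

*Proof.* Use the notation of Section 3.2 with $h=L$. Lemma 1 gives $u_n\sim cn^{-3/2}$. Hence $\Phi(L)<1$, and $\tilde u=1/(1-\tilde f)$ has no zero in the closed unit disc. Applying (F1) to $\Psi(x)=1-1/x$ gives $f_n\sim u_n/\tilde u(1)^2$.

For $z>L$, equation (5) with $\varphi=1_{[0,L]}$ reads $R_L^n1_{[0,L]}(z)=(\psi(z)*u)_n$. Multiplying the generating functions by $1-\tilde f$ shows that $\psi(z)\in\mathcal A$. Equation (5) then gives $K_L^n\varphi(z)\in\mathcal A$ for every admissible $\varphi$ and $z\ge L$. It also gives $K_L^n\varphi(z)\le R_L^n\varphi(L)\le Cw_n$.

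For $z<L$, condition on the first step and use dominated convergence. The result extends to $\mathcal V$ by linearity. ∎

### 3.4 Arbitrary thresholds

At a low threshold the perturbation is no longer small. We cut the dual path at its visits to a bounded interval, in the manner of operator renewal theory [20].

Fix $h$ and $L>\max(h,L_0)$. Put $J=[h,L]$, and let $\|\cdot\|$ denote the supremum norm on $J$ and the associated operator norm. Write
$$K_h=K_L+D,\qquad D\varphi=M[\varphi1_{(h,L]}],\qquad Q_n=K_L^{n-1}D,\qquad Q_0=0 .$$
The $Q_n$ are positive kernels on $J$, and Lemma 2 gives $\|Q_n\|\le Cw_n$. Expanding $(K_L+D)^n$ yields, on $J$,
$$K_h^n\varphi=\sum_{k\ge0}(Q^{*k}*v)_n,\qquad v_n=K_L^n\varphi.\tag{12}$$

The first inequality in (3), together with $P(a>1)>0$, has a consequence that we use repeatedly:

**(K)** For each bounded set of starting points, there are $k$ and $c>0$ such that $\hat P_z(T_h\le k)\ge c$ on that set.

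**Lemma 3.** *Let $\rho\le\zeta\le1$ and $\tilde f(\zeta)\le1$. Then $H_\zeta(z)=\sum_n\zeta^n\psi_n(z)$ is nonincreasing and at most $1$ on $[h,\infty)$. The operator $\tilde Q(\zeta)=\sum_n\zeta^nQ_n$ has spectral radius less than $1$.*

*Proof.* For $0<\zeta'<\zeta$, equation (5) gives
$$\sum_{n\ge1}\zeta'^nR_h^n1_{[0,h]}(z)=\frac{H_{\zeta'}(z)}{1-\tilde f(\zeta')}.$$
The left side is nonincreasing in $z$, and $H_{\zeta'}(h)=\tilde f(\zeta')$. Letting $\zeta'\uparrow\zeta$ proves the first assertion.

Next put $W=\sum_j\tilde Q(\zeta)^j1$. By (12) and (K), for $z\in J$,
$$W(z)=\sum_n\zeta^nK_h^n1_J(z)\le C\sum_n(\zeta/\rho)^n\hat P_z(n<T_h\le n+k)\le CkH_\zeta(z).$$
Thus $1\le W\le C'$, and $\tilde Q(\zeta)W=W-1\le(1-1/C')W$. This proves the second assertion. ∎

**Lemma 4.** *If $\Phi(h)\le1$, then $K_h^n\varphi(z)\in\mathcal A$ for all $\varphi\in\mathcal V$ and $z\ge h$. Moreover, $f_n\sim cn^{-3/2}$ with $c>0$.*

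*Proof.* Choose $L\ge z$. The numbers $m_k=\sum_n\|(Q^{*k})_n\|$ are finite and submultiplicative. Let $\Theta=\lim m_k^{1/k}$. We first show that $\Theta<1$.

By positivity and Lemma 3, there is $\vartheta<1$ such that
$$\|(Q^{*k})_n\|\le\|\tilde Q(1)^k\|\le C\vartheta^k .$$
Also, among $k$ integers with sum $n$, one is at least $n/k$. Hence, for any $\Theta'>\Theta$ and $k,n\ge1$,
$$\|(Q^{*k})_n\|\le C(n/k)^{-3/2}\sum_{j=1}^km_{j-1}m_{k-j}\le C\,\Theta'^kn^{-3/2}.\tag{13}$$
Take the geometric mean of these two bounds with weights $1/4$ and $3/4$, and sum over $n$. Since $\sum n^{-9/8}<\infty$, we get $\Theta\le\vartheta^{1/4}\Theta^{3/4}$, and so $\Theta\le\vartheta<1$.

By (13), the $k$-th term of (12) is therefore bounded by $C\Theta'^kw_n$ for some $\Theta'<1$. It suffices to show that each term belongs to $\mathcal A$.

Suppose that $v_n\in\mathcal V$, that $\|v_n\|\le Cw_n$, and that $v_n(z)\in\mathcal A$ for every $z\in J$. Consider $n^{3/2}\sum_jQ_jv_{n-j}(z)$.

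- The terms with $j$ fixed converge by dominated convergence.
- The terms with $n-j$ fixed converge by Lemma 2, applied to $Dv_{n-j}\in\mathcal V$.
- The terms with $N\le j\le n-N$ total $O(N^{-1/2})$.

Thus $Q*v$ has the same three properties. Induction on $k$, starting from Lemma 2, proves the first assertion. In particular, $f\in\mathcal A$.

It remains to show that $\lim n^{3/2}f_n>0$. We have $\hat P_h(T_h=\infty)=1-\tilde f(\rho)>0$. By (K),
$$Z_n\to\infty\quad\text{almost surely on }\{T_h=\infty\}.\tag{14}$$
So there are $i$ and a bounded interval $I'\subset(L,\infty)$ with $\hat P_h(T_h>i,\ Z_i\in I')>0$.

For $z\in I'$, apply Lemma 2 at the level $z$ itself. It gives $\hat P_z(T_z=n)\sim c(z)n^{-3/2}\rho^n$ with $c(z)>0$. Given $T_z=n$, property (K) shows that $n\le T_h\le n+k$ with probability bounded below. Fatou's lemma now gives
$$\liminf_n\,n^{3/2}\sum_{j=0}^kf_{i+n+j}>0 .\qquad∎$$

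### 3.5 The three regimes

We evaluate (6), noting that $e_0=\varphi(h)>0$.

*Case $\Phi(h)<1$.* Lemma 4 and (F1) give $u_n\sim f_n/(1-\Phi(h))^2$. Since $e\in\mathcal A$ is nonnegative, $(u*e)_n\sim Cn^{-3/2}$ with $C>0$. This is the first line of (2).

*Case $\Phi(h)=1$.* Now $f$ is a probability distribution, and (F2) gives $u_n\sim Cn^{-1/2}$. As $e_n=O(w_n)$, we obtain $(u*e)_n\sim\tilde e(1)u_n$. This is the second line of (2).

In this case $K_h^n\varphi(z)$ and $\psi_n(z)$ are also $O(w_n)$. Writing $H=H_1$, we deduce from (4) and (5) that, for $z\ge h$,
$$\rho^{-n}P(\tau_h>n,\ X_n>z)\sim H(z)\,\tilde e(1)\,u_n.\tag{15}$$
This is uniform over starting points $X_0=x>h$ in a bounded set. Indeed, the bounds $O(w_n)$ are then uniform, and $\tilde e(1)\ge1$.

*Case $\Phi(h)>1$.* Let $\zeta_0=\sup\{\zeta:\tilde f(\zeta)\le1\}$. Since $\tilde f(\rho)=\hat P_h(T_h<\infty)\le1$, monotone convergence gives $\rho\le\zeta_0<1$ and $\tilde f(\zeta_0)\le1$.

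By Lemma 3 and the norm continuity of $\tilde Q$, the spectral radius of $\tilde Q(\zeta)$ is less than $1$ for some $\zeta>\zeta_0$. By (12), both $\tilde f$ and $\tilde e$ converge at this $\zeta$. Hence $\tilde f(\zeta_0)=1$.

Since $f_1\ge\rho^{-1}P(a>1)>0$, the function $\tilde e/(1-\tilde f)$ has a simple pole at $\zeta_0$ and no other singularity in a slightly larger disc. This gives the third line of (2), with an exponentially small relative error and
$$\lambda(h)=\frac{\rho}{\zeta_0},\qquad C=\frac{\tilde e(\zeta_0)}{\zeta_0\,\tilde f'(\zeta_0)}.$$

We set $\lambda(h)=\rho$ in the first two cases.

### 3.6 Existence and uniqueness of the critical threshold

The probability $P_x(\tau_h>n)$ is nonincreasing in $h$. So $\lambda$ is nonincreasing, and the sets $\{\Phi>1\}$, $\{\Phi=1\}$ and $\{\Phi<1\}$ follow one another in this order along the $h$ axis.

The last set contains $[L_0,\infty)$. The first contains all small $h$, because $\lambda(h)\ge P(g(h)>h)$, which tends to $1$ as $h\to0$. We show that the two outer sets are open, so that the middle set is nonempty. We then show that the middle set is a single point.

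**The set $\{\Phi>1\}$ is open.** For $x>h$, let $\pi_n(h)=P_x(\tau_h>n,\ X_n>x)$. This sequence is supermultiplicative, by monotonicity of the maps. A fixed number $k$ of multipliers larger than some $a_0>1$ lifts any point above $h$ past $x$. Hence $\pi_{n+k}(h)\ge cP_x(\tau_h>n)$, and
$$\lambda(h)=\sup_n\pi_n(h)^{1/n}.$$
Each $\pi_n$ is lower semicontinuous in $h$, being defined by strict inequalities. So $\lambda$ is lower semicontinuous, and $\{\lambda>\rho\}=\{\Phi>1\}$ is open.

**The set $\{\Phi<1\}$ is open.** Fix $h_0$. The equality $X_j=h_0$ forces $X_0=\hat g_1\circ\dots\circ\hat g_j(h_0)$, and the right side has at most countably many atoms. We can thus choose $L>\max(h_0,L_0)$ such that $P_L(X_j=h_0)=0$ for all $j$. For $0<r\le1/\rho$, each number
$$A_n(h)=r^nP_L(\tau_h>n)$$
is then positive and continuous at $h_0$. Put $A_{-1}=1/r$. We claim that
$$A_n(h_0)=O(w_n)\quad\Longrightarrow\quad A_n(h)=O(w_n)\ \text{ for all }h\text{ near }h_0.\tag{16}$$

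Let $i$ be the last time in $[0,n/2]$ with $X_i\le L$. Let $k$ be the first such time in $(n/2,n]$, or $n+1$ if there is none. From any point at or below $L$, the probability of staying above $L$ for the next $k-i-1$ steps is at most $C\rho^{k-i}w_{k-i}$. This follows from monotonicity, (4) and Lemma 1, applied to the initial value $g(L)$. Using monotonicity again at time $k$, we obtain
$$A_n\le C_2\sum_{0\le i\le n/2<k\le n+1}A_i\,w_{k-i}\,A_{n-k},\tag{17}$$
with $C_2$ independent of $h<L$.

Put $\Sigma=2\sum_{j\ge-1}A_j(h_0)$, and fix $C_3$ larger than both $2\sup_{j\ge0}A_j(h_0)/w_j$ and $8C_2\Sigma^2$. Given $N$, we have $A_j(h)\le2A_j(h_0)$ for all $j\le N$ when $h$ is close enough to $h_0$.

Let $n>N$, and suppose that $A_j(h)\le C_3w_j$ for $0\le j<n$. The terms of (17) with $k-i\ge n/4$ total at most
$$8C_2(\Sigma+2C_3N^{-1/2})^2w_n .$$
In the remaining terms, both $i$ and $n-k$ exceed $n/4$. These terms total at most
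$$64C_2C_3^2w_n^2\sum_{l<n/4}l\,w_l\le64C_2C_3^2N^{-1/2}w_n .$$
For large $N$, the sum of the two bounds is less than $C_3w_n$. Induction proves (16).

With $r=1/\rho$, statement (16) and Section 3.5 show that $\{\Phi<1\}$ is open. With $r<1/\lambda(h_0)$, statement (16) shows that $\lambda$ is upper semicontinuous. Hence $\lambda$ is continuous.

Uniqueness rests on the following lemma.

**Lemma 5.** *If $\Phi(h)=1$, then $H$ is strictly decreasing on $[h,\infty)$.*

*Proof.* We know that $H$ is nonincreasing and that $0<H\le1=H(h)$. Conditioning on the first step gives $R_hH=H$. Suppose that, for some $\beta>1$, the set
$$\mathcal C=\{z\ge h:H(\beta z)=H(z)\}$$
is nonempty.

For $z\in\mathcal C$, run two reflected chains from $z$ and $\beta z$ with the same maps. They are ordered, and $H$ has the same mean along both. So $H$ takes the same value on both at every time, almost surely. By (3), their ratio is at least $\beta$ until the lower chain is reflected. Hence
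$$Z_k\in\mathcal C\quad\hat P_z\text{-almost surely on }\{T_h>k\}.$$
We have $\hat P_z(T_h=\infty)\ge\hat P_h(T_h=\infty)>0$, and the argument for (14) applies from $z$. Therefore $\mathcal C$ is unbounded.

The tilted walk is centred and nonlattice, so it visits every open interval. Thus, for some $k$, the event $\beta^{1/3}<e^{-S_k}<\beta^{2/3}$ has positive probability. Restrict it to a subevent of positive probability on which $a_j$, $1/a_j$ and $B_j$ are bounded for $j\le k$. On this subevent, (H1) gives $Z_j=ze^{-S_j}(1+o(1))$ uniformly as $z\to\infty$.

For every large $z\in\mathcal C$, the set $\mathcal C$ therefore meets $[\beta^{1/4}z,\beta z]$. The intervals $[z,\beta z]$ with $z\in\mathcal C$ then cover a half-line, on which $H$ equals a constant $c>0$. Letting $z\to\infty$ in $R_hH=H$ gives $c/\rho=c$, a contradiction. ∎

**There is only one critical threshold.** Suppose that $\Phi(h)=\Phi(h')=1$ with $h<h'$, and fix $x>h'$. By (15) and Lemma 5, for large $j$,
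$$P_x(\tau_h>j,\ X_j\le h')\ge c\rho^jj^{-1/2}.$$
Choose $a_0>1$ and $k$ with $P(a\ge a_0)>0$ and $a_0^kh>x$. For $j\le n-k$, consider the event on which

- $\tau_h>j$ and $X_j\le h'$,
- the next $k$ multipliers are at least $a_0$, and
- $X_i>h'$ for $j+k\le i\le n$.

Each of these events implies $\tau_h>n$. It also places the last visit to $(h,h']$ before time $n$ in $[j,j+k-1]$, so at most $k$ of the events can occur together. Hence
$$k\,P_x(\tau_h>n)\ge c\sum_{n/3\le j\le n/2}\rho^jj^{-1/2}\,P_x(\tau_{h'}>n-j-k)\ge c'\rho^n .$$
This contradicts $P_x(\tau_h>n)=O(n^{-1/2}\rho^n)$. Thus $\{\Phi=1\}$ is a single point $h_c$, and Theorem 1 is proved. ∎

### 3.7 Order of the transition

We now prove Theorem 2. Let $d=h_c-h$ be small. For $y\in(h,h_c]$, put $\sigma=\min\{n\ge1:X_n\le h_c\}$ and
$$N_n(y)=\rho^{-n}P_y(\sigma=n,\ X_n>h).$$
The upper bound on the density gives $N_n(y)\le Cd\,\rho^{-n}P_{h_c}(\sigma>n-1)$. By Theorem 1 at $h_c$, this is at most $Cdn^{-1/2}$.

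For a lower bound, note that with probability at least $c$ the first step lands in a fixed compact subset of $(h_c,\infty)$. Apply (15), with its uniformity, and Lemma 5. They give
$$P_y(\sigma>n-1,\ X_{n-1}\in I)\ge c\rho^nn^{-1/2}$$
for $n\ge n_0$, uniformly in $y$ and small $d$. The lower bound on the density then gives $N_n(y)\ge cdn^{-1/2}$ for $n\ge n_0$.

For $\rho\le\zeta<1$, define a kernel on $(h,h_c]$ by
$$\mathcal N(y,dy')=\sum_n(\zeta/\rho)^nP_y(\sigma=n,\ X_n\in dy').$$
Its total mass lies between $cd(1-\zeta)^{-1/2}$ and $Cd(1-\zeta)^{-1/2}$ for every $y$. Cutting a burst at its visits to $(h,h_c]$ gives
$$\sum_n(\zeta/\rho)^nP_y(\tau_h>n)=\sum_k\mathcal N^k\xi(y),\qquad\xi(y)=\sum_n(\zeta/\rho)^nP_y(\sigma>n).$$
The function $\xi$ is bounded and at least $1$. So the series converges if $Cd<\sqrt{1-\zeta}$ and diverges if $cd\ge\sqrt{1-\zeta}$. Its radius of convergence is $\rho/\lambda(h)$. Therefore $c^2d^2\le1-\rho/\lambda(h)\le C^2d^2$, which proves Theorem 2. ∎

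## 4 Locating the critical threshold

### 4.1 Comparison with the mean

The exponential regime is not confined to very small thresholds. In model (1), suppose that $s>1$. Then $h_c$ exceeds the stationary mean $m=Eb/(1-Ea)$.

To see this, note that $E(ax+b-m)_+\ge(Ea)(x-m)$. Hence, for $x>m$,
$$(Ea)^n(x-m)\le E_x[X_n;\tau_m>n]\le m^{1-s}\kappa_n,\qquad\kappa_n=E_x[X_n^s;\tau_m>n].$$
For every $\varepsilon>0$ we have $E(ax+b)^s\le(\rho+\varepsilon)x^s+C_\varepsilon$. This gives
$$\kappa_{n+1}\le(\rho+\varepsilon)\kappa_n+C_\varepsilon P_x(\tau_m>n).$$
Thus $\limsup\kappa_n^{1/n}\le\lambda(m)$. It follows that $\lambda(m)\ge Ea>\rho$, and so $m<h_c$.

### 4.2 An exactly solvable case

Let $\beta>\alpha>0$. Take independent variables $U$ and $V$, with densities $\alpha u^{\alpha-1}$ on $(0,1)$ and $\beta v^{-\beta-1}$ on $(1,\infty)$. In (1), put $a=UV$ and $b=U(V-1)$. This describes growth with steady immigration during an exponential time, followed by a random harvest. Here
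$$Ea^\theta=\frac{\alpha\beta}{(\alpha+\theta)(\beta-\theta)},\qquad\mu=\beta-\alpha,\qquad s=\frac\mu2,\qquad\rho=\frac{4\alpha\beta}{(\alpha+\beta)^2}.$$
Define
$$D_\theta(x)=x^\theta\,{}_2F_1(-\theta,-\alpha-\theta;\,1+\mu-2\theta;\,-1/x).$$
We show that *$h_c$ is the largest positive zero of $D_s$*, and that *for $h<h_c$, $\lambda(h)=Ea^\theta$, where $\theta$ is the smallest positive solution of $D_\theta(h)=0$.*

For $0<r<1$, let $G(x)=\sum_nr^nP_x(\tau_h>n)$ and $W(y)=E[G(Uy);Uy>h]$. Then
$$W(y)=\alpha y^{-\alpha}\int_h^yG(x)x^{\alpha-1}dx,\qquad G(x)=1+r\beta(1+x)^\beta\int_x^\infty\frac{W(y)\,dy}{(1+y)^{\beta+1}} .$$
Differentiation gives $G=W+xW'/\alpha$ and
$$\Big(1-\frac{1+x}{\beta}\,\partial_x\Big)\Big(1+\frac x\alpha\,\partial_x\Big)W=1+rW,\qquad W(h)=0 .$$

At infinity, the homogeneous equation has exponents
$$\theta=s-\sqrt{\alpha\beta(\rho^{-1}-r)}<0\qquad\text{and}\qquad\mu-\theta>0 .$$
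They satisfy $r\,Ea^\theta=1$. Substituting a series $\sum_kc_kx^{\theta-k}$ gives
$$-k(k+\mu-2\theta)\,c_k=(k-1-\theta)(k-1-\alpha-\theta)\,c_{k-1},$$
so the bounded homogeneous solution is $D_\theta$. Since $W$ is bounded,
$$W(x)=\frac{1-D_\theta(x)/D_\theta(h)}{1-r}.$$
By (4), $G(h+)=\tilde u(\rho r)$. Also $G(h+)=hW'(h)/\alpha$. Therefore
$$\alpha(1-r)\,D_\theta(h)=-h\,D_\theta'(h)\,\big(1-\tilde f(\rho r)\big).\tag{18}$$

Since $D_0\equiv1$, equation (18) gives $(1-r)G(h+)\to0$ as $r\uparrow1$. Hence $\lambda(h)<1$. By analytic continuation and continuity, (18) holds up to $r=1/\lambda(h)$.

The functions $D_\theta$ and $D_\theta'$ have no common positive zero, because $D_\theta$ is a nonzero solution of a second-order equation that is regular on $(0,\infty)$. So for $1<r\le1/\lambda(h)$, we have $D_\theta(h)=0$ exactly when $\tilde f(\rho r)=1$. Both assertions now follow from Sections 3.5 and 3.6.

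For instance, if $\beta=\alpha+2$, then $s=1$ and $D_1(x)=x-\alpha-1$. Thus
$$h_c=\alpha+1,$$
while the stationary mean is $\alpha$.

## 5 Concluding remarks

The height exponent $\mu$ of a multiplicative process does not depend on how the process is repelled from the origin. We have shown that the durations of its bursts do. The $n^{-3/2}$ tail proposed in [1] holds exactly when $h>h_c$, with cutoff $\rho^n$. It gives way to $n^{-1/2}\rho^n$ at $h_c$ and to a slower pure exponential below.

The reflected model $X_n=\max(a_nX_{n-1},1)$, on which the argument of [1] is based, conceals this transition. In that model a burst is an exact random walk excursion for $h\ge1$ and never ends for $h<1$.

Our proof relies on the ordering of the line and on the nonlattice condition. It does not cover vector recursions, or lattice multipliers, for which log-periodic corrections may be expected. The order of the transition for singular noise also remains open.

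## References

[1] D. Sornette, Linear stochastic dynamics with nonlinear fractal properties, Physica A 250 (1998) 295.

[2] H. Kesten, Acta Math. 131 (1973) 207.

[3] C. M. Goldie, Ann. Appl. Probab. 1 (1991) 126.

[4] D. L. Iglehart, J. Appl. Probab. 11 (1974) 742.

[5] V. I. Afanasyev, C. Böinghoff, G. Kersting and V. A. Vatutin, J. Theoret. Probab. 25 (2012) 703; arXiv:1001.1672.

[6] F. Aurzada, S. Mukherjee and O. Zeitouni, Persistence exponents in Markov chains, arXiv:1703.06447.

[7] G. Hinrichs, M. Kolb and V. Wachtel, Persistence of one-dimensional AR(1)-sequences, arXiv:1801.04485.

[8] V. Vysotsky and V. Wachtel, Persistence of AR(1) sequences with Rademacher innovations and linear mod 1 transforms, arXiv:2305.10038.

[9] D. Buraczewski, J. F. Collamore, E. Damek and J. Zienkiewicz, Ann. Probab. 44 (2016) 3688.

[10] C.-H. Rhee, J. Ryu and I. Seo, Exit time analysis for Kesten's stochastic recurrence equations, arXiv:2503.05219.

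[11] A. S. Polunchenko, S. Martínez and J. San Martín, A note on the quasi-stationary distribution of the Shiryaev martingale on the positive half-line, arXiv:1711.05134.

[12] D. Li, V. Vatutin and M. Zhang, Subcritical branching processes in random environment with immigration stopped at zero, arXiv:1906.09590.

[13] A. Shklyaev, arXiv:2606.07194.

[14] M. E. Fisher, J. Stat. Phys. 34 (1984) 667.

[15] G. Giacomin, *Random Polymer Models*, Imperial College Press, 2007.

[16] D. Siegmund, Ann. Probab. 4 (1976) 914.

[17] S. Asmussen and K. Sigman, Probab. Engrg. Inform. Sci. 10 (1996) 1.

[18] J. Chover, P. Ney and S. Wainger, J. Analyse Math. 26 (1973) 255.

[19] R. A. Doney, Probab. Theory Related Fields 107 (1997) 451.

[20] S. Gouëzel, Israel J. Math. 139 (2004) 29.
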